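\documentclass[12pt,oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}

\title{The isotopy classification of degree three Hurwitz curves in $\CP^2$ via the action of the braid group $B_3$ on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Datta's theorem that a degree three Hurwitz curve in $\CP^2$ with only $A_n$-singularities is determined up to isotopy by its singularities, and that there are exactly six isotopy classes, all algebraic. The theorem amounts to a classification of the factorizations of the full twist in $B_3$ into powers of positive half-twists. We use the pigeonhole principle and the action of $B_3$ on the real line to show that two factors can be merged whenever there are at least four. One trace computation classifies the factorizations with at most three factors. The proof needs no normal form for braids, and it treats all types of singularity at once.
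\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we give an elementary proof of the classification of degree three simple Hurwitz curves in $\CP^2$, which is the main result of Datta~\cite{Datta}. As in that work, braid monodromy converts the classification into a problem about factorizations in the braid group $B_3$. Our contribution is a much shorter solution of this problem.

Datta's solution is the only one that we know of. It builds a calculus of Garside normal forms, measures the effect of Hurwitz moves on the Garside powers of the factors, and minimizes the resulting complexity separately for smooth, nodal, cuspidal and tacnodal curves. We replace this analysis with two short statements, Proposition~\ref{pmerge} and Proposition~\ref{pthree}. The only fact about $B_3$ that we quote is its classical description as a central extension of $\SL_2(\Z)$.

\subsection{Summary of the main results}

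We follow the terminology of~\cite{Datta}, which is recalled in Section~\ref{sbackground}. In particular, an \textit{$A_n$-singularity} has local model $z^2=w^n$. The values $n=1,2,3,4$ correspond to a simple tangency with a fiber, a node, a cusp and a tacnode. We write $\nu_n(C)$ for the number of $A_n$-singularities of $C$. The next three statements are Theorems 1.1--1.3 of~\cite{Datta}.

\begin{theorem}
\label{tisotopy}
Two degree three simple Hurwitz curves $C,C'\subseteq\CP^2$ are isotopic whenever $\nu_n(C)=\nu_n(C')$ for all $n\geq 1$.
\end{theorem}

\begin{theorem}
\label{tsingularities}
Every degree three simple Hurwitz curve $C\subseteq\CP^2$ satisfies $\sum_n n\nu_n(C)=6$. Either $C$ is smooth, or its singular set consists of at most three nodes, or of one cusp, or of one tacnode.
\end{theorem}

\begin{theorem}
\label{talgebraic}
Every degree three simple Hurwitz curve in $\CP^2$ is isotopic to an algebraic cubic.
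\end{theorem}

The restatement for symplectic curves is discussed in Remark~\ref{rsymplectic}. We deduce all three theorems from the following algebraic statement. Let $B_3=\langle\sigma_1,\sigma_2:\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$ and $\Delta=\sigma_1\sigma_2\sigma_1$. A \textit{positive half-twist} is a conjugate of $\sigma_1$.

\begin{theorem}
\label{tmain}
Every factorization of $\Delta^2$ into positive powers of positive half-twists in $B_3$ is Hurwitz equivalent to exactly one of the six factorizations
\[
\cP_\lambda=\left(\sigma_1^{\lambda_1},\dots,\sigma_1^{\lambda_r},\ \sigma_2,\ \sigma_1^2\sigma_2\sigma_1^{-2}\right),
\qquad
\cQ=\left(\sigma_1^2,\ \sigma_2^2,\ \sigma_2^{-1}\sigma_1^2\sigma_2\right),
\]
where $\lambda=(\lambda_1\geq\dots\geq\lambda_r)$ runs over the five partitions of $4$. In particular, the multiset of exponents determines the Hurwitz equivalence class.
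\end{theorem}

Several special cases predate~\cite{Datta}. On the symplectic side, pseudoholomorphic curves were used by Sikorav~\cite{Sikorav} for smooth cubics, by Shevchishin~\cite{Shevchishin} for irreducible nodal curves, by Ohta--Ono~\cite{OhtaOno} for curves with one cusp, and by Golla--Starkston~\cite{GollaStarkston} for unions of lines and conics. On the algebraic side, the case in which every exponent is $1$ goes back to the method of Moishezon--Livn\'e~\cite{Moishezon}; see Cadavid--V\'elez~\cite{CadavidVelez} and Orevkov~\cite[Corollary 3]{Orevkov}. Theorem~\ref{tmain} does not follow formally from this case, because Hurwitz moves can separate the half-twists that make up a power. None of these results is used below.

Our proof draws on the following earlier ideas. Positive twists move the points of a lifted circle action in one direction, and Smith~\cite{Smith} used this principle to constrain monodromy factorizations. Deroin--Tholozan~\cite{DeroinTholozan} showed that supra-maximal representations of punctured sphere groups send no simple closed curve to a hyperbolic element. Their theorem suggested Proposition~\ref{pmerge}, where we combine a direct parabolic version of it with a parity argument. Finally, Naruki~\cite{Naruki} studied products of three powers of Dehn twists on the torus through trace equations, and Proposition~\ref{pthree} is an easy instance of that method.

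Datta also reproves the Moishezon--Livn\'e classification of genus one Lefschetz fibrations. That is a separate statement about higher powers of $\Delta$, and we do not address it.

\subsection{Outline of the paper}

In Section~\ref{sbackground}, we fix terminology and state the two results that we quote. In Section~\ref{sstructure}, we attach a vector to each positive half-twist and construct the action of $B_3$ on $\R$. In Section~\ref{sclassification}, we prove Theorem~\ref{tmain} and then deduce the geometric statements.

\section{Background and motivation}
\label{sbackground}

This section contains standard material on factorizations (Subsection~\ref{ssfactorizations}), Hurwitz curves (Subsection~\ref{sscurves}), and the modular group (Subsection~\ref{ssmodular}).

\subsection{Factorizations and Hurwitz equivalence}
\label{ssfactorizations}

\begin{definition}
A \textit{factorization} is a tuple $(g_1,\dots,g_k)$ in $B_3$ with $g_1\cdots g_k=\Delta^2$, where $g_j=h_j^{e_j}$ for a positive half-twist $h_j$ and an integer $e_j\geq 1$. A \textit{Hurwitz move} replaces two adjacent factors $(x,y)$ by $(y,y^{-1}xy)$ or by $(xyx^{-1},x)$. A \textit{global conjugation} conjugates all factors by the same braid, and it preserves the product since $\Delta^2$ is central. \textit{Hurwitz equivalence}, written $\sim$, is the equivalence relation generated by these operations.
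\end{definition}

The exponent sum is the homomorphism $B_3\to\Z$ that sends $\sigma_1$ and $\sigma_2$ to $1$. It shows that the multiset of exponents $e_j$ is invariant under Hurwitz equivalence, and that
\begin{equation}
\label{esum}
e_1+\dots+e_k=6.
\end{equation}
Hurwitz moves allow us to \textit{slide} any factor, unchanged, to any position. The factors that it passes are replaced by conjugates, and the others are unaffected.

\begin{definition}
A \textit{refinement} of a factorization is obtained by replacing each factor $h^e$ with a \textit{block} $(h^{a_1},\dots,h^{a_r})$, where $r\geq 1$ and the $a_i$ are positive integers with sum $e$. The factor is \textit{split} if $r\geq 2$.
\end{definition}

A refinement of a refinement is again a refinement. Refinement is also compatible with Hurwitz equivalence (compare the re-degenerations of~\cite[\S 1.1]{KK}).

\begin{lemma}
\label{lrefinement}
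If $\cF$ refines $\cG$ and $\cG\sim\cG'$, then $\cF$ is Hurwitz equivalent to a refinement of $\cG'$. In this refinement, each factor of $\cG'$ is split in the same way as the factor of $\cG$ from which it arises.
\end{lemma}
\begin{proof}
Consider a move $(x,y)\to(y,y^{-1}xy)$ on $\cG$, and let $(x_1,\dots,x_r)$ and $(y_1,\dots,y_s)$ be the corresponding blocks of $\cF$. Sliding $y_1,\dots,y_s$ in turn across the first block gives $(y_1,\dots,y_s,y^{-1}x_1y,\dots,y^{-1}x_ry)$, as required. The other move is symmetric, and the case of a global conjugation is clear.
\end{proof}

\subsection{Hurwitz curves in $\CP^2$ and braid monodromy}
\label{sscurves}

We project $\CP^2$ from the point $p=[0:0:1]$ to $\CP^1$.

\begin{definition}
A \textit{Hurwitz curve} is a closed oriented real surface $C\subseteq\CP^2\setminus\{p\}$, possibly with isolated singularities, that meets the fibers transversely and positively outside a finite set of exceptional points. Its \textit{degree} is its intersection number with a line. It is \textit{simple} if the exceptional points lie in distinct fibers and each is an $A_n$-singularity for some $n\geq 1$. This means that $C$ is locally $z^2=w^n$, where the fibers are the level sets of $w$. An \textit{isotopy} is a one-parameter family of Hurwitz curves along which the singularities do not change.
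\end{definition}

Let $C$ be a simple Hurwitz curve of degree three. As a fiber travels around an $A_n$-singularity, its three points on $C$ trace out the $n$th power of a positive half-twist. A geometric basis of such loops yields a factorization of $\Delta^2$ with $\nu_n(C)$ factors of exponent $n$. This is the \textit{braid monodromy factorization} of $C$, and it is well defined up to Hurwitz equivalence. We pass from algebra to geometry by the same theorem as~\cite{Datta}. It holds in every degree, and it extends the result of Kulikov--Teicher~\cite{KT} for nodes and cusps.

\begin{theorem}[{Kharlamov--Kulikov~\cite[\S 3]{KK}; see also~\cite[Theorem 3.8]{AKS}}]
\label{tKK}
Two simple Hurwitz curves of the same degree are isotopic if and only if their braid monodromy factorizations are Hurwitz equivalent.
\end{theorem}

\subsection{The braid group $B_3$ and the modular group}
\label{ssmodular}

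The following is a form of the classical presentation of $\SL_2(\Z)$; see~\cite[Appendix A]{KasselTuraev}.

\begin{theorem}
\label{tmodular}
There is a surjective homomorphism $\phi:B_3\to\SL_2(\Z)$ with kernel $\langle\Delta^4\rangle$ such that
\[
\phi(\sigma_1)=\begin{bmatrix}1&-1\\0&1\end{bmatrix},\qquad
\phi(\sigma_2)=\begin{bmatrix}1&0\\1&1\end{bmatrix}.
\]
\end{theorem}

Multiplying the matrices shows that $\phi(\Delta)$ is the counterclockwise rotation through $\pi/2$. In particular, $\phi(\Delta^2)=-I$.

\section{The actions of $B_3$ on the plane and on the line}
\label{sstructure}

In this section, we prove two well-known facts in the form in which we need them. A positive half-twist acts on $\R^2$ as a shear (Subsection~\ref{ssvector}), and it never decreases the angle of a ray (Subsection~\ref{ssline}).

\subsection{The vector of a positive half-twist}
\label{ssvector}

For a nonzero vector $v\in\R^2$, define
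\[
T_v(x)=x+\det(x,v)\,v.
\]
Then $T_v^e(x)=x+e\det(x,v)v$. For $e\neq 0$, this map has trace $2$ and its fixed vectors form the line $\R v$. We also have $T_{-v}=T_v$, and $MT_vM^{-1}=T_{Mv}$ for $M\in\SL_2(\Z)$.

Note that $\phi(\sigma_1)=T_{(1,0)}$ and $\phi(\sigma_2)=T_{(0,1)}$. Hence every positive half-twist $h$ satisfies $\phi(h)=T_v$ for a primitive vector $v\in\Z^2$, unique up to sign. We call $v$ the \textit{vector} of $h$.

\begin{lemma}
\label{lvector}
Let $h$ and $h'$ be positive half-twists with vectors $v$ and $v'$.
\begin{description}
\item[(i)] If $\det(v,v')=0$, then $h=h'$.
\item[(ii)] For all integers $e$ and $f$, we have $\tr\phi\left(h^e(h')^f\right)=2-ef\det(v,v')^2$.
\end{description}
\end{lemma}
\begin{proof}
Parallel primitive vectors agree up to sign, so in \textbf{(i)} we have $\phi(h)=\phi(h')$. Then $h^{-1}h'$ is a power of $\Delta^4$ with exponent sum zero, and is therefore trivial.

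For \textbf{(ii)}, write $T_v=I+N$ and $T_{v'}=I+N'$. The maps $N$ and $N'$ have trace zero, and $NN'(x)=\det(x,v')\det(v',v)\,v$ has trace $-\det(v,v')^2$. Now expand $(I+eN)(I+fN')$.
\end{proof}

In particular, a factor $h^e$ determines $h$, since it determines the line $\R v$.

\subsection{The action on the real line}
\label{ssline}

We lift the action on rays to an action on angles. Let $u(\theta)=(\cos\theta,\sin\theta)$.

\begin{lemma}
\label{lline}
The group $B_3$ acts on $\R$ by increasing homeomorphisms, with the following properties for all $\theta\in\R$.
\begin{description}
\item[(i)] For each $g\in B_3$, the vector $\phi(g)u(\theta)$ is a positive multiple of $u(g\theta)$.
\item[(ii)] $\Delta^2\theta=\theta+\pi$.
\item[(iii)] If $h$ is a positive half-twist, then $h\theta\geq\theta$. If equality holds, then $u(\theta)$ is parallel to the vector of $h$.
\end{description}
\end{lemma}
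\begin{proof}
We have
\begin{equation}
\label{eturn}
\det(x,T_vx)=\det(x,v)^2.
\end{equation}
Thus $T_v$, which fixes $\R v$, turns every other vector counterclockwise through an angle in $(0,\pi)$. Define $\sigma_i\theta$ to be $\theta$ plus the angle in $[0,\pi)$ through which $\phi(\sigma_i)$ turns $u(\theta)$. This is a continuous lift of an orientation-preserving homeomorphism of the circle of rays, so it is an increasing homeomorphism of $\R$. The matrices give
\[
\sigma_1:\ 0\mapsto 0,\quad \tfrac{\pi}{4}\mapsto\tfrac{\pi}{2},
\qquad\qquad
\sigma_2:\ 0\mapsto\tfrac{\pi}{4},\quad \tfrac{\pi}{2}\mapsto\tfrac{\pi}{2}.
\]
So $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ both send $0$ to $\pi/2$. Both lift the rotation $\phi(\Delta)$, and hence both equal $\theta\mapsto\theta+\pi/2$. We obtain an action of $B_3$ that satisfies \textbf{(i)} and \textbf{(ii)}.

If $h=g\sigma_1g^{-1}$, then $h\theta\geq gg^{-1}\theta=\theta$, because $g$ is increasing. The statement about equality follows from \textbf{(i)} and~\eqref{eturn}.
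\end{proof}

\section{The classification of factorizations of $\Delta^2$ and of degree three simple Hurwitz curves}
\label{sclassification}

In this section, we prove the main results. We shorten factorizations with at least four factors in Subsection~\ref{ssmerge}, and we determine those with at most three factors in Subsection~\ref{ssthree}. Theorem~\ref{tmain} follows in Subsection~\ref{ssproof}, and the geometric theorems follow in Subsection~\ref{ssgeometry}. Throughout, $g_j=h_j^{e_j}$ is the $j$th factor and $v_j$ is the vector of $h_j$.

\subsection{Factorizations with at least four factors}
\label{ssmerge}

The whole product advances every angle by exactly $\pi$, and no factor moves an angle backwards. So if two factors already advance some angle by $\pi$, then all the others must fix that angle. This is the main step of the paper.

\begin{proposition}
\label{pmerge}
A factorization with $k\geq 4$ factors is Hurwitz equivalent to a refinement of a factorization with $k-1$ factors.
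\end{proposition}
\begin{proof}
It suffices to arrange that $h_j=h_{j+1}$ for some $j$, since we can then multiply these two factors together.

A primitive vector is nonzero modulo $2$, and $(\Z/2\Z)^2$ has only three nonzero elements. Hence $v_i\equiv v_j\pmod 2$ for some $i<j$. After sliding $g_i$ to the first position and then $g_j$ to the second, we may assume that $\det(v_1,v_2)$ is even. If it is zero, then $h_1=h_2$ by Lemma~\ref{lvector}\textbf{(i)}.

Otherwise $\det(v_1,v_2)^2\geq 4$, so $\tr\phi(g_1g_2)\leq -2$ by Lemma~\ref{lvector}\textbf{(ii)}. Thus $\phi(g_1g_2)$ has a negative real eigenvalue. Let $u(\theta)$ be a corresponding eigenvector. By Lemma~\ref{lline}, the number $g_1g_2\theta-\theta$ is an odd multiple of $\pi$ and is nonnegative. Therefore
\[
g_1g_2\theta\ \geq\ \theta+\pi\ =\ \Delta^2\theta\ =\ g_1g_2\left(g_3\cdots g_k\theta\right).
\]
Since $g_1g_2$ is increasing, we get $g_3\cdots g_k\theta\leq\theta$. No positive half-twist decreases any point of $\R$, so each of $h_k,\dots,h_3$ in turn must fix $\theta$. By Lemma~\ref{lline}\textbf{(iii)}, both $v_3$ and $v_4$ are parallel to $u(\theta)$. Hence $h_3=h_4$.
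\end{proof}

\subsection{Factorizations with at most three factors}
\label{ssthree}

Conjugating the central element $\Delta^2=\sigma_1\sigma_2\sigma_1^2\sigma_2\sigma_1$ by $\sigma_1$ and by $\sigma_1^3$ gives
\[
\Delta^2=\sigma_1^2\sigma_2\sigma_1^2\sigma_2=\sigma_1^4\sigma_2\sigma_1^2\sigma_2\sigma_1^{-2}.
\]
So the two triples
\[
\cP=\cP_{(4)}=\left(\sigma_1^4,\ \sigma_2,\ \sigma_1^2\sigma_2\sigma_1^{-2}\right),
\qquad
\cQ=\left(\sigma_1^2,\ \sigma_2^2,\ \sigma_2^{-1}\sigma_1^2\sigma_2\right)
\]
are factorizations, and so are the refinements $\cP_\lambda$ of $\cP$.

\begin{proposition}
\label{pthree}
Every factorization has at least three factors. A factorization with exactly three factors and $e_1\geq 2$ is a global conjugate of $\cP$ or of $\cQ$.
\end{proposition}
\begin{proof}
With one or two factors, $\phi(g_1)$ would equal $-I$ or $-\phi(g_2)^{-1}$. These matrices have trace $-2$, whereas $\phi(g_1)$ has trace $2$.

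With three factors, $\phi(g_1g_2)=-\phi(g_3)^{-1}$ has trace $-2$. Lemma~\ref{lvector}\textbf{(ii)} gives
\[
e_1e_2\det(v_1,v_2)^2=4.
\]
Since $e_1\geq 2$, we have $\det(v_1,v_2)=\pm 1$, and $(e_1,e_2)$ is $(4,1)$ or $(2,2)$. Choose the sign of $v_2$ so that the determinant is $1$. As $\phi$ is surjective, a global conjugation takes $v_1$ to $(1,0)$ and $v_2$ to $(0,1)$. Then $h_1=\sigma_1$ and $h_2=\sigma_2$ by Lemma~\ref{lvector}\textbf{(i)}. The first two factors are now those of $\cP$ or of $\cQ$, and they determine the third.
\end{proof}

\subsection{The classification of factorizations up to Hurwitz equivalence}
\label{ssproof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Let $\cF$ be a factorization. Repeated use of Proposition~\ref{pmerge} and Lemma~\ref{lrefinement} shows that $\cF$ is equivalent to a refinement of a factorization with at most three factors. By~\eqref{esum}, one of these factors has exponent at least $2$, and we slide it to the front. By Proposition~\ref{pthree} and Lemma~\ref{lrefinement}, we may therefore assume that $\cF$ refines $\cP$ or $\cQ$.

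Suppose that $\cF$ refines $\cQ$ and that $\cF\neq\cQ$. Slide a split factor of $\cQ$ to the middle position. The resulting triple has exponents $(2,2,2)$, so it is a global conjugate of $\cQ$ by Proposition~\ref{pthree}. By Lemma~\ref{lrefinement}, we may thus assume that the middle factor of $\cQ$ is split. Then $\cF$ refines
\begin{align*}
\left(\sigma_1^2,\ \sigma_2,\ \sigma_2,\ \sigma_2^{-1}\sigma_1^2\sigma_2\right)
&\sim\left(\sigma_1^2,\ \sigma_2,\ \sigma_1^2,\ \sigma_2\right)\\
&\sim\left(\sigma_1^2,\ \sigma_1^2,\ \sigma_1^{-2}\sigma_2\sigma_1^2,\ \sigma_2\right)\ \sim\ \cP_{(2,2)}.
\end{align*}
The three steps are a Hurwitz move on the last two factors, a Hurwitz move on the middle two factors, and global conjugation by $\sigma_1^2$. Since $\cP_{(2,2)}$ refines $\cP$, Lemma~\ref{lrefinement} shows that $\cF$ is equivalent to a refinement of $\cP$.

Hence every factorization is equivalent to $\cQ$ or to a refinement of $\cP$. The only factor of $\cP$ that can be split is $\sigma_1^4$. Its pieces commute, so Hurwitz moves put them in nonincreasing order of exponent, and we reach some $\cP_\lambda$. Finally, the exponents of $\cP_\lambda$ are $\lambda_1,\dots,\lambda_r,1,1$ and those of $\cQ$ are $2,2,2$. These six multisets are distinct, so no two of the six factorizations are equivalent.
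\end{proof}

\subsection{The classification of curves up to isotopy}
\label{ssgeometry}

We now translate Theorem~\ref{tmain} into geometry. The table records the number $\nu_n$ of factors of exponent $n$ in each of the six factorizations, together with a corresponding cubic. In every row, $\nu_n=0$ for $n\geq 5$.

\begin{center}
\begin{tabular}{lcl}
\hline
Factorization & $(\nu_1,\nu_2,\nu_3,\nu_4)$ & Algebraic cubic\\
\hline
$\cP_{(1,1,1,1)}$ & $(6,0,0,0)$ & smooth cubic\\
$\cP_{(2,1,1)}$ & $(4,1,0,0)$ & irreducible nodal cubic\\
$\cP_{(2,2)}$ & $(2,2,0,0)$ & smooth conic and a transverse line\\
$\cP_{(3,1)}$ & $(3,0,1,0)$ & cuspidal cubic\\
$\cP_{(4)}$ & $(2,0,0,1)$ & smooth conic and a tangent line\\
$\cQ$ & $(0,3,0,0)$ & three lines with no common point\\
\hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorems~\ref{tisotopy} and~\ref{tsingularities}]
The braid monodromy factorization of $C$ has $\nu_n(C)$ factors of exponent $n$. By Theorem~\ref{tmain}, these numbers form a row of the table, which proves Theorem~\ref{tsingularities}. Two curves with the same row have Hurwitz equivalent factorizations, so they are isotopic by Theorem~\ref{tKK}.
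\end{proof}

\begin{proof}[Proof of Theorem~\ref{talgebraic}]
By the two theorems just proved, it suffices to realize each row by an algebraic simple Hurwitz curve. Let $C$ be the cubic in that row. A line that meets $C$ in only one point is an inflectional tangent or a tangent at a singular point, so there are finitely many such lines. Choose coordinates so that $p$ lies neither on $C$ nor on any of them.

Each fiber then meets $C$ with multiplicities $(1,1,1)$ or $(2,1)$, so it contains at most one exceptional point. At such a point, Weierstrass preparation and completing the square put $C$ in the form $z^2=f(w)$, where $w$ is a coordinate on the base. A change of this coordinate gives $z^2=w^n$. Thus $C$ is a simple Hurwitz curve. Its singular points give the listed values of $\nu_n$ for $n\geq 2$, and~\eqref{esum} gives $\nu_1$.
\end{proof}

In particular, there are exactly six isotopy classes of degree three simple Hurwitz curves.

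\begin{remark}
\label{rsymplectic}
In~\cite[\S 1.1]{Datta}, the results are restated for symplectic curves through a general correspondence that is taken as known. It has two parts, neither of which depends on the degree. First, a symplectic curve with only $A_n$-singularities can be made a simple Hurwitz curve by a symplectic isotopy. Second, two symplectic simple Hurwitz curves that are isotopic as Hurwitz curves are symplectically isotopic. The underlying constructions are a pencil of pseudoholomorphic lines and the rescaling $[z_0:z_1:z_2]\mapsto[z_0:z_1:tz_2]$; see~\cite[\S 4]{KK} and~\cite[\S 3.3]{Auroux}. We do not reprove this correspondence, and nothing above uses it. Combined with it, Theorems~\ref{tisotopy} and~\ref{talgebraic} give the symplectic statements exactly as in~\cite{Datta}: a degree three symplectic curve with only $A_n$-singularities is symplectically isotopic to an algebraic cubic, and its singularities determine its symplectic isotopy class.
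\end{remark}

\end{document}
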